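\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spongy sets in locally compact manifolds]{A short proof of the uniqueness and universality of spongy sets in locally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
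\keywords{Universal nowhere dense set, spongy set, Sierpi\'nski carpet, tame ball, Hilbert cube manifold, back-and-forth construction}
\subjclass[2020]{57N20, 57N45}

\begin{document}
\begin{abstract}
Banakh and Repov\v s proved that a manifold modeled on a cube $[0,1]^n$, $n\le\w$, has a topologically unique spongy set, and that every nowhere dense set can be moved into it by a homeomorphism of the manifold. We give a short proof which uses no decomposition theory. The homeomorphism between two spongy sets is obtained by repeating one move, which pushes a tame ball along an annulus onto a smaller ball. The same induction covers manifolds of finite or infinite dimension, compact or not, with or without boundary.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to give a direct proof of the theorem of Banakh and Repov\v s \cite{BR} on universal nowhere dense sets in manifolds. Let $\II=[0,1]$ and $n\le\w$. By an {\em $\II^n$-manifold} we mean a paracompact Hausdorff space covered by open sets homeomorphic to open subsets of $\II^n$. A nowhere dense set $S\subset M$ is {\em universal} if every nowhere dense subset of $M$ is carried into $S$ by some homeomorphism of $M$. Two subsets are {\em ambiently homeomorphic} if a homeomorphism of $M$ carries one onto the other.

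The classical universal sets are the Cantor set in $\II$ and the Sierpi\'nski carpet in $\II^2$. Whyburn \cite{Whyburn} described the carpet in terms of its complementary domains, and Cannon \cite{Cannon} did so for its analogues in dimensions $n\ne4$ (see \cite{dS} for $n=4$). Banakh and Repov\v s extended these descriptions to all $\II^n$-manifolds by means of the following two notions.

\begin{definition}\label{d:ball}
A {\em tame ball} in an $\II^n$-manifold $M$ is a set $B$ lying in an open set $O\subset M$ such that $(O,B)$ is homeomorphic to $(\IR^n,\II^n)$ when $n<\w$, and to $(\II^\w\times[0,2),\II^\w\times[0,1])$ when $n=\w$.
\end{definition}

A family of subsets of $M$ is {\em vanishing} if, for every open cover $\U$ of $M$, those of its members which lie in no element of $\U$ form a locally finite family.

\begin{definition}\label{d:spongy}
Let $S$ be a subset of an $\II^n$-manifold $M$, and let $\C$ be the family of components of $M\setminus S$. The set $S$ is {\em spongy} if
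\begin{enumerate}
\item $M\setminus S$ is open and dense,
\item $\C$ is vanishing,
\item the closures of the members of $\C$ are pairwise disjoint, and
\item every member of $\C$ is the interior of a tame ball.
\end{enumerate}
\end{definition}

Condition (4) is given in the form in which it is used in \cite[\S\S9, 12]{BR}. The wording of \cite[Definition 1.2]{BR} is slightly looser; we deal with it in Remark~\ref{r:def}. We shall prove the following result \cite[Theorem 1.3]{BR}.

\begin{theorem}[Banakh, Repov\v s]\label{main}
For every $\II^n$-manifold $M$, $n\le\w$, the following statements hold.
\begin{enumerate}
\item Every nowhere dense set in $M$ is contained in a spongy set.
\item All spongy sets in $M$ are ambiently homeomorphic to each other.
\item Every spongy set in $M$ is a universal nowhere dense set.
\end{enumerate}
\end{theorem}

The difficulty lies in statement (2). As in the work of Whyburn and Cannon, the proof in \cite{BR} collapses the complementary balls to points. It identifies the quotient with $M$ by shrinking theorems, which for $n=\w$ rest on the approximation of cell-like maps by homeomorphisms. It then matches two dense sets of points in the quotients, and lifts the matching through a sequence of intermediate quotients and multivalued maps. That method also gives a theorem on more general decompositions \cite[Theorem 2.7]{BR}, which we neither use nor reprove.

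The earlier result closest to our argument is Toru\'nczyk's Lemma, published by Jakobsche \cite{J1,J2}; see also \cite[Lemma 1.E.2.1]{Sw}. It gives statement (2) for compact finite-dimensional manifolds. The plan of matching two families back and forth by a convergent sequence of homeomorphisms belongs to that lemma and, for families of points, to the theory of countable dense homogeneity \cite{Bennett}. The way in which we keep small sets small during a push is the radial squeezing of Bing \cite{Bing} and Bean \cite{Bean}; see \cite[\S8]{Dav}. We borrow these two ideas, but none of these results.

Our simplification is to perform the squeezing along the annulus between a ball and a {\em prescribed} smaller ball. One push then does two jobs: it matches the large balls of one family, and it makes the images of its other balls small enough to serve as targets at the next step. The two families exchange roles when the homeomorphism is inverted, so the whole construction is a single recursion $f_k=f_{k-1}^{-1}\circ g_k$, where $g_k$ is a push. No quotient space, shrinking theorem or homogeneity theorem is needed, and the boundary of $M$ requires no separate treatment.

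Beyond general topology we use only the Annulus Theorem for $n<\w$ and Anderson's Homeomorphism Extension Theorem for $n=\w$. Both are also used in \cite{BR}, and here they are applied to at most two balls at a time. The first cannot be avoided, by Remark~\ref{r:annulus}.

In Section~\ref{s:pack} we state two theorems on families of tame balls. They are proved in Sections~\ref{s:equiv} and~\ref{s:exist}, after the push has been constructed in Sections~\ref{s:balls} and~\ref{s:push}. Theorem~\ref{main} is deduced from them in Section~\ref{s:main}.

\section{Topological equivalence of packings}\label{s:pack}

We begin with notation. In Sections~\ref{s:pack}--\ref{s:exist}, $M$ is a connected $\II^n$-manifold with $1\le n\le\w$. Being connected, locally compact and paracompact, $M$ is $\sigma$-compact, and hence second countable. So its one-point compactification $X=M\cup\{\infty\}$ is metrizable (the point $\infty$ is isolated if $M$ is compact). Fix a compatible metric $d$ on $X$ with $\diam X<1$. We write $O(x,r)$ for the open $r$-ball about $x$, and $d(f,g)$ for the uniform distance between maps.

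We identify the homeomorphism group $\HH$ of $M$ with the group of homeomorphisms of $X$ fixing $\infty$. In particular, its elements are uniformly continuous. For $f\in\HH$ and a family $\A$ of sets we put $f(\A)=\{f(A):A\in\A\}$. The closure $\bar A$, interior $\Int A$ and boundary $\partial A$ of a set $A$ are taken in $M$.

Put $L=S^{n-1}$ if $n<\w$, and $L=\II^\w$ if $n=\w$. The following properties of a tame ball $B$ can be read off from Definition~\ref{d:ball}. It is compact, it has positive diameter, and its interior is connected and dense in $B$. Every neighborhood of $\partial B$ contains the image of a {\em bicollar} of $B$, that is, of an open embedding $c:L\times\IR\to M$ with
$$c(L\times\{0\})=\partial B\quad\mbox{and}\quad c^{-1}(B)=L\times(-\infty,0].$$
Elements of $\HH$ take tame balls to tame balls.

A family of subsets of $X$ is {\em null} if for every $\e>0$ only finitely many of its members have diameter $\ge\e$.

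\begin{definition}
A {\em packing} of $M$ is a null family of pairwise disjoint tame balls whose union is dense in $M$.
\end{definition}

\begin{theorem}\label{t:exist}
For every nowhere dense set $N\subset M$ there is a packing of $M$ whose members miss $N$.
\end{theorem}

\begin{theorem}\label{t:equiv}
For any packings $\A$ and $\BB$ of $M$ there is $h\in\HH$ with $h(\A)=\BB$.
\end{theorem}

\section{Nested tame balls}\label{s:balls}

This is the only section in which the cases $n<\w$ and $n=\w$ differ. We first state the two results to be quoted. The Annulus Theorem is trivial for $n=1$. It is due to Rad\'o \cite{Rado} for $n=2$, Moise \cite{Moise} for $n=3$, Quinn \cite{Quinn} for $n=4$, and Kirby \cite{Kirby} for $n\ge5$.

\begin{theorem}[Annulus Theorem]\label{t:annulus}
Let $1\le n<\w$, and let $C$ be an $n$-cell with bicollared boundary in the interior of an $n$-cell $A$. Then some homeomorphism $S^{n-1}\times[0,1]\to A\setminus\Int C$ takes $S^{n-1}\times\{0\}$ onto $\partial C$ and $S^{n-1}\times\{1\}$ onto $\partial A$.
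\end{theorem}

A closed subset $Z$ of a compact metric space $Y$ is a {\em $Z$-set} if $\id_Y$ is a uniform limit of continuous maps $Y\to Y\setminus Z$. The next theorem is due to Anderson \cite{Anderson}; see \cite[Theorem 11.1]{Chap}.

\begin{theorem}[Homeomorphism Extension Theorem]\label{t:Z}
If $Y$ and $Y'$ are homeomorphic to $\II^\w$, then every homeomorphism of a $Z$-set of $Y$ onto a $Z$-set of $Y'$ extends to a homeomorphism $Y\to Y'$.
\end{theorem}

\begin{lemma}\label{l:small}
Every non-empty open set $U\subset M$ contains tame balls of arbitrarily small diameter.
\end{lemma}

\begin{proof}
After shrinking $U$, it suffices to find one tame ball, and we may regard $U$ as an open subset of $\II^n$. For $n<\w$ take a small cube. For $n=\w$ the set $U$ contains a set $Z=\{(p_1,\dots,p_k,0)\}\times\II^\w$, which is a $Z$-set in $\II^\w$. By Theorem~\ref{t:Z}, some homeomorphism $u:\II^\w\times[0,1]\to\II^\w$ takes $\II^\w\times\{0\}$ onto $Z$. For small $t>0$ we have $u(\II^\w\times[0,2t))\subset U$, and then $u(\II^\w\times[0,t])$ is a tame ball in $U$.
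\end{proof}

\begin{lemma}\label{l:product}
Let $A$ and $C\subset\Int A$ be tame balls, and let $O\subset M$ be an open neighborhood of $A$. Then there is an open embedding $e:L\times\IR\to O$ such that
$$e^{-1}(C)=L\times(-\infty,0]\quad\mbox{and}\quad A=C\cup e(L\times[0,1]).$$
\end{lemma}

\begin{proof}
Put $R=A\setminus\Int C$. Choose bicollars $c$ of $C$ and $a$ of $A$ with disjoint images, lying in $\Int A$ and in $O\setminus C$, respectively.

We first find a homeomorphism $e:L\times[0,1]\to R$ taking $L\times\{0\}$ onto $\partial C$ and $L\times\{1\}$ onto $\partial A$. For $n<\w$ this is Theorem~\ref{t:annulus}. For $n=\w$, write $C=\II^\w\times[0,1]$ inside an open set $\II^\w\times[0,2)$, which we may take to lie in $\Int A$. A homeomorphism $[0,2)\to[1,2)$ fixing $[\frac32,2)$ pointwise, applied to the last coordinate and extended by the identity, gives a homeomorphism $A\to R$. So $R$ is a Hilbert cube. Pushing along $c$ and $a$ shows that $\partial C\cup\partial A$ is a $Z$-set in $R$. Since $L\times\{0,1\}$ is a $Z$-set in $L\times[0,1]$, Theorem~\ref{t:Z} gives $e$.

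Reparametrize the factor $L$ in the two bicollars so that $c(x,0)=e(x,0)$ and $a(x,0)=e(x,1)$ for all $x\in L$. Extend $e$ by putting $e(x,t)=c(x,t)$ for $t\le0$ and $e(x,t)=a(x,t-1)$ for $t\ge1$. We obtain a continuous bijection of $L\times\IR$ onto the open set
$$c(L\times\IR)\cup\big((\Int A)\setminus C\big)\cup a(L\times\IR)\subset O.$$
Its inverse is continuous on the trace of each of the closed sets $C$, $R$ and $M\setminus\Int A$, and hence is continuous. The two required equalities hold by construction.
\end{proof}

\section{Pushing tame balls onto smaller balls}\label{s:push}

In this section we construct the move used in the proof of Theorem~\ref{t:equiv}. The choice of the levels $t_j$ below is the device of Bing and Bean mentioned in the Introduction.

\begin{lemma}\label{l:push}
Let $A_1,\dots,A_m$ be tame balls with pairwise disjoint open neighborhoods $O_1,\dots,O_m\subset M$, and let $C_i\subset\Int A_i$ be tame balls. Let $\delta>0$, and let $\DD$ be a null family of compact sets of diameter $<\delta$ which miss $A_1\cup\dots\cup A_m$. Then there is $g\in\HH$ such that
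\begin{enumerate}
\item $g(O_i)=O_i$ for all $i$, and $g$ is the identity outside $O_1\cup\dots\cup O_m$;
\item $g(A_i)=C_i$ for all $i$;
\item $\diam g(D)<\delta$ for all $D\in\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m=0$, take $g=\id$. Otherwise put $K=L\times\{1,\dots,m\}$ and apply Lemma~\ref{l:product} to each triple $(A_i,C_i,O_i)$. The resulting embeddings identify $K\times\IR$ with an open subset of $\bigcup_iO_i$. The members of $\DD$ miss $K\times(-\infty,1]$.

By the uniform continuity of the inclusion $K\times[0,2]\to X$, there are an open cover $\PP$ of $K$ and an integer $q\ge2$ such that $\diam(P\times J)<\delta$ whenever $P\in\PP$ and $J\subset[0,2]$ is an interval of length at most $4/q$.

\begin{claim}\label{cl:level}
For every $s>1$ there is $t\in(1,s)$ such that each $D\in\DD$ meeting $K\times[1,t]$ lies in $P\times(1,s)$ for some $P\in\PP$.
\end{claim}

\begin{proof}
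Fix $r\in(1,s)$. The open sets $P\times(0,s)$, $P\in\PP$, cover the compact set $K\times[1,r]$. So there is $\lambda>0$ such that every subset of $X$ of diameter $<\lambda$ meeting $K\times[1,r]$ lies in one of them. The finitely many members of $\DD$ of diameter $\ge\lambda$ are compact and miss $K\times\{1\}$. Hence they miss $K\times[1,t]$ for some $t\in(1,r)$. Since no member of $\DD$ meets $K\times(0,1]$, this $t$ is as required.
\end{proof}

Starting with $t_0=1+1/q$, apply Claim~\ref{cl:level} to $s=t_{j-1}$ to get $t_j$, for $j=1,\dots,q$. Put $t_{q+1}=1$. Let $\varphi$ be an increasing homeomorphism of $\IR$ which is the identity outside $(-1,t_1)$ and takes the points $t_{q+1}<t_q<\dots<t_1$ to the equally spaced points $0<t_1/q<\dots<t_1$. For $0\le j\le q$ it takes $[t_{j+1},t_j]$ to a subinterval of $[0,2]$ of length at most $2/q$.

Define $g(x,t)=(x,\varphi(t))$ on $K\times\IR$, and let $g$ be the identity elsewhere. This is a homeomorphism, since it moves only points of the compact subset $K\times[-1,2]$ of the open set $K\times\IR$. Condition (1) is clear, and (2) follows from $\varphi(1)=0$.

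Let $D\in\DD$. If $D$ misses $K\times[1,t_1]$, then $g(D)=D$. Otherwise let $j\in\{1,\dots,q\}$ be the largest index for which $D$ meets $K\times[1,t_j]$. By the choice of $t_j$ and the maximality of $j$, we have $D\subset P\times[t_{j+1},t_{j-1}]$ for some $P\in\PP$. The interval $\varphi([t_{j+1},t_{j-1}])\subset[0,2]$ has length at most $4/q$, so $\diam g(D)<\delta$.
\end{proof}

\section{Proof of Theorem~\ref{t:equiv}}\label{s:equiv}

Put $\A_k=\A$ for even $k$ and $\A_k=\BB$ for odd $k$. Let $\e_0=\e_1=\e_2=\e_3=1$, and for $k\ge3$ choose successively $\e_{k+1}\in(0,\e_k/2]$ so that
\begin{itemize}
\item[$(*)$] every member of $\A_k$ of diameter $\ge\e_k$ contains a metric ball $O(x,2\e_{k+1})$.
\end{itemize}
This is possible because there are finitely many such members and each has non-empty interior. For $k\le3$ condition $(*)$ holds vacuously, as $\diam X<1$. Note that $\sum_k\e_k<\infty$.

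We shall construct homeomorphisms $f_k\in\HH$ and finite families $\F_k\subset\A_k$, $k\in\w$. The $f_k$ with even indices will converge to $h$ and those with odd indices to $h^{-1}$, while $\F_k$ records the balls already matched. The conditions to be satisfied are:
\begin{enumerate}
\item[$(1_k)$] $f_k(\F_k)\subset\A_{k+1}$;
\item[$(2_k)$] $\diam A<\e_k$ and $\diam f_k(A)<\e_{k+2}$ for every $A\in\A_k\setminus\F_k$;
\item[$(3_k)$] if $k\ge1$ and $B\in\F_{k-1}$, then $f_{k-1}(B)\in\F_k$ and $f_k(f_{k-1}(B))=B$;
\item[$(4_k)$] if $k\ge2$, then $g_k=f_{k-1}\circ f_k$ satisfies
$$d(g_k,\id)\le\e_{k-2}\quad\mbox{and}\quad d(f_{k-2}\circ g_k,f_{k-2})\le\e_k.$$
\end{enumerate}
For $k=0,1$ they hold with $f_k=\id$ and $\F_k=\emptyset$.
\smallskip

{\bf Inductive step.} Let $k\ge2$, and suppose that the construction has been carried out for all smaller indices. The finite family $\G=f_{k-1}(\F_{k-1})$ satisfies $\F_{k-2}\subset\G\subset\A_k$, by $(3_{k-1})$ and $(1_{k-1})$. Choose $\delta\in(0,\e_k]$ so that $f_{k-1}^{-1}$ takes sets of diameter $<\delta$ to sets of diameter $<\e_{k+2}$. Let $A_1,\dots,A_m$ be the members of $\A_k\setminus\G$ of diameter $\ge\delta$, and let $\DD$ consist of the other members of $\A_k\setminus\G$. For each $i$ we choose a tame ball $C_i\subset\Int A_i$.

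\begin{itemize}
\item[(a)] Suppose that $\diam A_i\ge\e_k$. By $(*)$, $A_i$ contains some $O(x,2\e_{k+1})$. The union of $f_{k-1}(\A_{k-1})$ is dense in $M$, so $O(x,\e_{k+1})$ meets $C_i=f_{k-1}(B_i)$ for some $B_i\in\A_{k-1}$. The members of $\G$ miss $A_i$, so $B_i\notin\F_{k-1}$. By $(2_{k-1})$ we get $\diam C_i<\e_{k+1}$, and therefore $C_i\subset O(x,2\e_{k+1})\subset\Int A_i$.
\item[(b)] If $\diam A_i<\e_k$, let $C_i\subset\Int A_i$ be any tame ball of diameter $<\delta$, as provided by Lemma~\ref{l:small}.
\end{itemize}

Each $A_i$ is compact and belongs to $\A_{k-2}\setminus\F_{k-2}$. So by $(2_{k-2})$ the balls $A_i$ have pairwise disjoint open neighborhoods $O_i\subset M\setminus\bigcup\G$ with
$$\diam O_i<\e_{k-2}\quad\mbox{and}\quad\diam f_{k-2}(O_i)<\e_k.$$
Let $g_k$ be the homeomorphism given by Lemma~\ref{l:push} for these data, and put
$$f_k=f_{k-1}^{-1}\circ g_k,\qquad \F_k=\G\cup\{A_i:\diam A_i\ge\e_k\}.$$

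Since $g_k$ moves points only within the individual sets $O_i$, condition $(4_k)$ holds. Since $g_k$ is the identity on $\bigcup\G$, condition $(3_k)$ holds and $f_k(\G)=\F_{k-1}$. In case (a) we have $f_k(A_i)=B_i$. As $\A_{k-1}=\A_{k+1}$, this gives $(1_k)$. Finally, a ball $A\in\A_k\setminus\F_k$ either belongs to $\DD$ or falls under case (b). In both cases $\diam A<\e_k$ and $\diam g_k(A)<\delta$, so $(2_k)$ follows from the choice of $\delta$. Thus all four conditions hold.
\smallskip

{\bf Passage to the limit.} For $k\ge3$ we have $f_k=g_{k-1}^{-1}\circ f_{k-2}\circ g_k$. Since $d(g_{k-1}^{-1},\id)=d(g_{k-1},\id)$, conditions $(4_{k-1})$ and $(4_k)$ give
$$d(f_k,f_{k-2})\le d(g_{k-1}^{-1},\id)+d(f_{k-2}\circ g_k,f_{k-2})\le\e_{k-3}+\e_k.$$
So the sequences $(f_{2j})$ and $(f_{2j+1})$ converge uniformly to continuous maps $h,h':X\to X$ fixing $\infty$. From $f_{k-1}\circ f_k=g_k\to\id$ we get $h\circ h'=h'\circ h=\id$. Hence $h\in\HH$ and $h'=h^{-1}$.

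Let $A\in\A$, and take an even $k$ with $\e_k\le\diam A$. Then $A\in\F_k$ by $(2_k)$, and $B=f_k(A)\in\BB$ by $(1_k)$. Conditions $(3_{k+1})$ and $(3_{k+2})$ show that $A\in\F_{k+2}$ and $f_{k+2}(A)=B$. By induction, $f_l(A)=B$ for all even $l\ge k$. Since $A$ and $B$ are compact and the convergence is uniform, $h(A)=B$. Thus $h(\A)\subset\BB$. The same argument with odd indices gives $h^{-1}(\BB)\subset\A$, and so $h(\A)=\BB$. \qed

\section{Existence of packings}\label{s:exist}

Here we prove Theorem~\ref{t:exist}. Let $\{V_k:k\ge1\}$ be a base of non-empty open subsets of $M$. At step $k$, remove from $V_k\setminus\bar N$ the finitely many balls chosen at earlier steps. If the remaining open set is non-empty, choose in it a tame ball of diameter $<1/k$, using Lemma~\ref{l:small}. Otherwise choose nothing; in this case the non-empty set $V_k\setminus\bar N$ is already covered by earlier balls. The chosen balls are pairwise disjoint, miss $N$, and form a null family. Their union meets every $V_k$, so they form a packing. \qed

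\section{Proof of Theorem~\ref{main}}\label{s:main}

If $n=0$, then $M$ is discrete and the empty set is both the only nowhere dense set and a spongy set. So let $n\ge1$. The components of $M$ are open, and a set is nowhere dense, or spongy, exactly when its intersection with each component has this property in that component. Homeomorphisms of the components combine to a homeomorphism of $M$. We may therefore assume that $M$ is connected and use the notation of Section~\ref{s:pack}.

\begin{claim}\label{cl:null}
A family $\C$ of subsets of $M$ is vanishing if and only if it is null.
\end{claim}

\begin{proof}
Let $\C$ be vanishing and $\e>0$. Covering $M$ by open sets of diameter $<\e$, we see that the members of $\C$ of diameter $\ge\e$ form a locally finite family in $M$. They all meet the compact set $X\setminus O(\infty,\e/3)\subset M$, so there are finitely many of them.

Conversely, let $\C$ be null, let $\U$ be an open cover of $M$, and let $x\in M$. Choose $U\in\U$ and $\e>0$ with $O(x,2\e)\subset U$. A member of $\C$ which meets $O(x,\e)$ and does not lie in $U$ has diameter $\ge\e$, so there are finitely many such members.
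\end{proof}

For a packing $\A$ put $S(\A)=M\setminus\bigcup_{A\in\A}\Int A$. The sets $\Int A$ are disjoint, open and connected, so they are the components of $M\setminus S(\A)$. Their closures are the balls $A$, and their union is dense. By Claim~\ref{cl:null}, the set $S(\A)$ is spongy. Conversely, if $S$ is spongy, then by the same claim the closures of the components of $M\setminus S$ form a packing $\A$, and $S=S(\A)$.

Statement (1) now follows from Theorem~\ref{t:exist}. Statement (2) follows from Theorem~\ref{t:equiv}, because $h(\A)=\BB$ implies $h(S(\A))=S(\BB)$. For statement (3), enclose a given nowhere dense set in a spongy set by (1), and move the latter onto the given spongy set by (2). \qed

\begin{remark}\label{r:def}
In place of condition (4) of Definition~\ref{d:spongy}, \cite[Definition 1.2]{BR} asks only that $\bar C$ be a tame ball for each $C\in\C$. The equality $C=\Int\bar C$ is assumed tacitly when, in \cite[\S12]{BR}, spongy sets are identified with the sets of \cite[Definition 9.1]{BR}. Statement (2) is false without it: the Sierpi\'nski carpet together with the center of the square satisfies the looser conditions, but it has an isolated point and the carpet has none. Statements (1) and (3) hold under either wording. Indeed, our spongy sets satisfy the looser conditions, and a set satisfying the looser conditions contains the spongy set $M\setminus\bigcup_{C\in\C}\Int\bar C$.
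\end{remark}

\begin{remark}\label{r:annulus}
Theorem~\ref{main} implies the case of the Annulus Theorem that we have used. Let $M$ be the closed unit ball of $\IR^n$, and let $C$ be a tame ball in $M$. The construction of Section~\ref{s:exist}, with $N=\emptyset$, can be started with $C$ already chosen. It can also be carried out with round balls only. Statement (2), applied to the two resulting spongy sets, gives a homeomorphism of $M$ taking $C$ onto a round ball in the interior of $M$. Hence $M\setminus\Int C$ is an annulus.
\end{remark}

\end{document}
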